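\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\Pic{\operatorname{Pic}}
\def\Fix{\operatorname{Fix}}
\def\Br{\widehat{\operatorname{Br}}}

\begin{document}

\title{Order $9$ automorphisms of K3 surfaces in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, by explicit equations, all K3 surfaces with an automorphism of order nine in characteristic three. They are of three types. We also show that exactly five of the thirteen complex families have members with equivariant good reduction at $3$.
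\end{abstract}
\maketitle

\section*{Introduction}

An automorphism of finite order of a K3 surface in characteristic $p$ is {\em wild} if $p$ divides its order, and {\em tame} otherwise. By a {\em pair} we mean a K3 surface $X$ with an automorphism $\sigma$ of order nine, and we put $\tau=\sigma^3$.

Complex pairs are non-symplectic \cite{Nik}. Artebani, Comparin and Vald\'es \cite{ACV} determined their fixed loci, eigenvalues and invariant lattices, and found thirteen cases: A1, A2, B, C, D1--D4, E, F, G1, G2, H. Brandhorst and Hofmann \cite{BH} have since classified finite group actions on complex K3 surfaces, and for order nine they obtain exactly thirteen deformation classes. In characteristic $p\geq5$ a pair is again non-symplectic \cite{DK2} and lifts to characteristic zero \cite{Jang}, so no new case appears.

This paper concerns the one characteristic in which $\sigma$ is wild. For $p=3$ the automorphism is always symplectic and cannot be diagonalized at its fixed points, so the method of \cite{ACV} does not apply. Dolgachev and Keum studied automorphisms of order $p$ in characteristic $p$ in \cite{DK1}, and treated $p=11$ by means of an invariant genus one fibration in \cite{DK3}. Keum \cite{Keum} showed that the order $p^2$ does not occur for $p\geq 5$. It does occur for $p=3$, in the projective automorphism group of the Fermat quartic (see \cite{KS}, and \cite{WZ} for finite groups acting on supersingular surfaces). We know of no previous classification in this case.

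Let $k$ be an algebraically closed field of characteristic $3$, and put $u=t^3-t$ and $v=y-t^2-t$. For $a,b\in k$ consider the quartic in $\P^3$ and the elliptic surface with the following affine equations and automorphisms:
\begin{align*}
Q_{a,b}:\quad& x^3-x+t^3y-ty^3+av^2+bv=0, &\sigma(t,x,y)&=(t+1,\,x+y,\,y-t-1),\\
W_{a,b}:\quad& y^2=x^3-x-t^7+t^5+au^4+bu, &\sigma(t,x,y)&=(t+1,\,x+t^2+t,\,y).
\end{align*}

\begin{theorem}\label{main}
For all $a,b\in k$, both $Q_{a,b}$ and $W_{a,b}$ are K3 surfaces with an automorphism of order nine. Conversely, let $(X,\sigma)$ be any pair over $k$. Then
\begin{enumerate}
\item $(X,\sigma)$ is isomorphic to $Q_{a,b}$ or to $W_{a,b}$ for some $a,b\in k$;
\item the fixed sets of $\tau$ and $\sigma$, their eigenvalues on $H^2$ and the invariant lattice of $\tau$ are those of Table \ref{tab} (the notation is explained in Section \ref{prel}).
\end{enumerate}
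\end{theorem}

\begin{table}[h]
\small
\begin{tabular}{cc||ccc||cc}
Type&Pair&$\Fix(\tau)$&$m$&$L^\tau$&$\Fix(\sigma)$&$(r,l)$\\
\hline\hline
A2$'$&$Q_{a,b}$&$4$ concurrent lines&$9$&$U(3)\oplus A_2$&a point&$(2,1)$\\
B$'$&$W_{a,b}$, $a\neq0$&section $\cup\ IV$&$9$&$U\oplus A_2$&$\P^1$&$(4,0)$\\
F$'$&$W_{0,b}$&section $\cup\ II^*$&$6$&$U\oplus E_8$&$D_8$ tree of $\P^1$'s&$(10,0)$
\end{tabular}
\vspace{0.2cm}
\caption{Pairs in characteristic $3$}\label{tab}
\end{table}

In view of Keum's result, this is the list of all automorphisms of order $p^2$ of K3 surfaces in odd characteristic $p$. In Section \ref{moduli} we show that the isomorphism classes of pairs are the points of two affine planes, that $X$ has height $6$ or $\infty$, and that the supersingular surfaces which occur are exactly those of Artin invariant at most $2$.

Our second theorem relates Table \ref{tab} to the complex classification. We say that a pair over $k$ {\em lifts to} a case of \cite{ACV} if it is the special fiber of a smooth proper family of pairs, over a complete discrete valuation ring of characteristic zero, whose geometric generic fiber belongs to that case.

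\begin{theorem}\label{red}
Every pair of type {\rm A2}$'$ lifts to {\rm A2}. Every pair of type {\rm B}$'$ lifts both to {\rm A1} and to {\rm B}. Every pair of type {\rm F}$'$ lifts both to {\rm E} and to {\rm F}. No other lifts exist. In particular, no pair in the cases {\rm C, D1--D4, G1, G2, H} has equivariant good reduction at $3$.
\end{theorem}

\section{Preliminaries}\label{prel}

We work over $k$ until Section \ref{reduction}. An element of $3$-power order of $\mathrm{PGL}_n(k)$ is represented by a unipotent matrix. Hence the order nine does not occur for $n\leq3$, and for $n=4$ it occurs only for a single Jordan block. A non-trivial automorphism of $\P^1$ of $3$-power order is conjugate to $t\mapsto t+1$ and has exactly one fixed point.

\subsection{Genus one fibrations}
We refer to \cite[Ch.~2, 11]{Huy} and \cite[Ch.~4]{CDL} for the following facts. A primitive nef class $F$ with $F^2=0$ on a K3 surface $X$ is the fiber class of a genus one fibration $\pi:X\to\P^1$. It has no multiple fibers. Its Jacobian $J$ is a K3 surface, which is isomorphic to $X$ over the completed local ring of each point of $\P^1$.

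If $\pi$ is quasi-elliptic, the fibers have type $II$, $IV$, $IV^*$ or $II^*$, and their numbers of components $m_t$ satisfy $\sum_t(m_t-1)=20$. In this case the curve of cusps is purely inseparable of degree $3$ over $\P^1$.

A fibration with a section has a Weierstrass model
\[
y^2=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[t],\quad \deg a_i\leq 2i .
\]
At $t=\infty$ we use the coordinates $s=1/t$, $\bar x=s^4x$, $\bar y=s^6y$. For a suitable choice of $t$, an automorphism of $3$-power order which preserves the fibration and the section has the form
\begin{equation}\label{aut}
(t,x,y)\mapsto(t+\epsilon,\ x+g(t),\ y),\qquad \epsilon\in\{0,1\},\quad \deg g\leq4 .
\end{equation}
Indeed the usual scaling factors $\mu^2,\mu^3$ of $x,y$ are trivial, because $k^*$ has no $3$-torsion. Note that \eqref{aut} leaves $a_2$ and the discriminant invariant.

We will use Saint-Donat's results \cite{SD}, valid in odd characteristic, in the following form.

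\begin{lemma}\label{sd}
Let $H$ be a nef class on a K3 surface with $H^2\in\{2,4\}$. Then one of the following holds:
\begin{enumerate}
\item the moving part of $|H|$ defines a genus one fibration, and the fixed part is a section of it;
\item $|H|$ defines a morphism of degree two onto $\P^2$;
\item $|H|$ defines a morphism of degree two onto a quadric, and a ruling of the quadric induces a genus one fibration whose fibers have $H$-degree $2$;
\item $|H|$ defines a birational morphism onto a quartic in $\P^3$.
\end{enumerate}
\end{lemma}

\subsection{Order nine}
Let $(X,\sigma)$ be a pair. We write $L^\sigma\subseteq L^\tau$ for the invariant sublattices of $\Pic(X)$. The characteristic polynomial of $\sigma$ on $H^2(X,\Q_\ell)$, $\ell\neq3$, has integer coefficients and agrees with the one on crystalline cohomology \cite[Proposition 2.1]{Keum}. In accordance with \cite{ACV} we write it as a product of cyclotomic polynomials
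\[
\Phi_1^{\,r}\,\Phi_3^{\,l}\,\Phi_9^{\,m/3},\qquad r+2l+2m=22 .
\]
Thus $r$ is even. By \cite[Proposition 2.2]{Keum}, if the quotient of $X$ by an automorphism of finite order is birationally a rational or an Enriques surface, then the invariant part of $H^2(X,\Q_\ell)$ is spanned by divisor classes.

\begin{lemma}\label{det}
The lattice $L^\sigma$ has signature $(1,r-1)$ and determinant $-3^j$ for some $j\geq0$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth minimal model of $Z=X/\langle\sigma\rangle$. The map $X\dashrightarrow Y$ is dominant and separable, so $\kappa(Y)\leq 0$ and $b_1(Y)=0$. Hence $Y$ is rational, Enriques or K3.

Suppose that $Y$ is a K3 surface, with $2$-form $\omega_Y\neq 0$. This form is regular on a resolution of $Z$, and its pull-back to $X$ vanishes nowhere. By the Hurwitz formula, $X\to Z$ is \'etale in codimension one and $\omega_Y$ has no zeros on the smooth locus of $Z$. Therefore $Z$ has at most rational double points.

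The trace of $\sigma$ on $H^*(X,\OO_X)$ is $2\neq0$, so $\sigma$ has a fixed point by the coherent Lefschetz formula \cite[III, 6.12]{SGA5}. The local fundamental group of its image in $Z$ then surjects onto $\Z/9\Z$. However, in characteristic $3$ the local fundamental group of a rational double point has order prime to $3$, except for $E_6^1$, $E_7^1$, $E_8^2$, where the orders are $3$, $6$, $24$ (see \cite{ArRDP}, or the table in \cite[\S3]{Mat}). This is a contradiction.

So $L^\sigma$ has rank $r$, and it contains an ample class. For $\ell\neq3$ the lattice $\Pic(X)\otimes\Z_\ell$ is primitive in the unimodular lattice $H^2(X,\Z_\ell(1))$. Thus $L^\sigma\otimes\Z_\ell=H^2(X,\Z_\ell(1))^\sigma$. This is an orthogonal summand, since $9$ is invertible in $\Z_\ell$, and hence it is unimodular.
\end{proof}

\begin{lemma}\label{nef}
If $D\in L^\sigma$ is non-zero and $D^2\geq0$, then $L^\sigma$ contains a non-zero nef class of square $D^2$. Moreover, $X$ has a $\sigma$-invariant genus one fibration.
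\end{lemma}

\begin{proof}
After a change of sign, the orbit of $D$ under the Weyl group contains exactly one nef class (\cite[Ch.~8, \S2]{Huy}, \cite[\S5.13]{Hum}). Since $\sigma$ preserves this orbit, it fixes the nef class.

It remains to see that $L^\sigma$ represents zero. For $r\geq6$ this is Meyer's theorem. If $r=2$, the determinant $-3^j$ of the even lattice $L^\sigma$ is congruent to $-1$ modulo $4$. So $3^j$ is a square and $L^\sigma$ is isotropic.

Let $r=4$. For $\ell\ne 3$, an even unimodular $\Z_\ell$-lattice of rank $4$ is isotropic. An anisotropic form of rank $4$ over $\Q_3$ has square determinant, and $-3^j$ is not a square in $\Q_3$. We conclude by the Hasse--Minkowski theorem.
\end{proof}

We end with two identities, which are checked by expanding. Put $w(t)=t^7-t^5$, and for $\theta\in k$ put $h_\theta=\theta t^2+\theta^2t$ and $\eta=\theta^3-\theta$. Then
\begin{align}
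w(t+1)-w(t)&=(t^2+t)^3-(t^2+t),\label{id1}\\
h_\theta^3-h_\theta-w(t+\theta)+w(t)&=\eta u^2+\eta^2u-w(\theta).\label{id2}
\end{align}

\section{Proof of the main Theorem}

We first find normal forms for the pairs with an invariant section and for the pairs with an invariant quartic model.

\begin{proposition}\label{weier}
If $\sigma$ preserves a genus one fibration and a section of it, then $(X,\sigma)$ is isomorphic to some $W_{a,b}$, compatibly with the fibration and the section.
\end{proposition}

\begin{proof}
Write $\sigma$ as in \eqref{aut}. Then $\tau$ adds $g(t)+g(t+\epsilon)+g(t+2\epsilon)$ to $x$ and fixes $t,y$, so $\epsilon=1$. The polynomials $h(t+1)-h(t)$ with $\deg h\leq4$ form the span of $1,t,u$. Replacing $x$ by $x+h$, we may therefore assume $g=c(t^2+t)+c'tu$. Now $\tau^*x=x-c$, so $c\neq0$, and after rescaling $x,y$ we have $c=1$.

Invariance of the equation under $\tau$ gives $a_2=0$ and $a_4=-1$. Invariance under $\sigma$ gives $a_6(t+1)-a_6(t)=g-g^3$. The left side has degree less than $12$, so $c'=0$. By \eqref{id1} we obtain $a_6=-w(t)+p(u)$ for a polynomial $p$ of degree at most $4$.

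The substitution
\begin{equation}\label{subW}
(t,x,y)\mapsto(t+\theta,\ x+h_\theta+\gamma_1u+\gamma_0,\ \pm y)
\end{equation}
commutes with $\sigma$. By \eqref{id2} it replaces $p(u)$ by
\begin{equation}\label{newp}
p(u+\eta)+\gamma_1^3u^3+\eta u^2+(\eta^2-\gamma_1)u+\gamma_0^3-\gamma_0-w(\theta).
\end{equation}
The coefficient of $u^2$ in $p(u+\eta)$ does not depend on $\eta$. Choosing $\theta,\gamma_1,\gamma_0$ in this order, we cancel the coefficients of $u^2,u^3,1$.
\end{proof}

\begin{lemma}\label{inv}
Let $\sigma(t,x,y)=(t+1,x+y,y-t-1)$. The invariant polynomials of degree at most $4$ have the basis
\[
1,\quad v,\quad u,\quad v^2,\quad e=u^2+v^3,\quad \Psi=x^3-x+t^3y-ty^3 .
\]
An invariant quartic surface which is not a cone is carried to some $Q_{a,b}$ by a projectivity commuting with $\sigma$.
\end{lemma}

\begin{proof}
These polynomials are invariant, and $e-v^2=y(y+t)(y-t-1)$. We have $\tau(t,x,y)=(t,x-1,y)$. So an invariant of degree at most $4$ has the form $c(x^3-x)+c'$ with $c,c'\in k[t,y]$ and $\deg c\leq1$. The coefficient $c$ is invariant, hence constant. After subtracting $c\Psi$ we are in $k[t,v]^\sigma=k[u,v]$. This ring has the basis $u^iv^j(e-v^2)^n$ with $i\in\{0,1\}$ and $j,n\geq0$. The leading forms $\pm t^{3i+2j}(y^3-t^2y)^n$ of the basis elements are linearly independent. This proves the first claim.

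The affine linear maps $\varphi=\varphi_{\theta,\nu,\gamma}$ defined by
\begin{equation}\label{subQ}
\varphi^*t=t+\theta,\qquad \varphi^*v=v+\nu,\qquad \varphi^*x=x+\theta v+h_\theta+\nu t+\gamma
\end{equation}
commute with $\sigma$. From $\Psi=x^3-x-t(v^3-v)-w(t)+uv$ and \eqref{id2} we get
\begin{equation}\label{newPsi}
\begin{aligned}
\varphi^*\Psi&=\Psi+\eta e+(\eta^2+\nu^3+\nu)u+\eta v+\gamma^3-\gamma+c(\theta,\nu),\\
\varphi^*e&=e+2\eta u+\eta^2+\nu^3,\qquad \varphi^*u=u+\eta,
\end{aligned}
\end{equation}
where $c(\theta,\nu)$ is a constant. The equation of an invariant surface is invariant, since $k^*$ has no $3$-torsion. If the surface is not a cone, the equation involves $\Psi$. Choosing $\theta,\nu,\gamma$ in this order, we cancel the coefficients of $e,u,1$.
\end{proof}

The main step is the description of an invariant fibration which need not have a section.

\begin{proposition}\label{fib}
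Let $\pi:X\to\P^1$ be a $\sigma$-invariant genus one fibration. Then $\sigma$ acts on the base as $t\mapsto t+1$ for a suitable coordinate $t$, and the fiber over $\infty$ has type $IV$ or $II^*$. Moreover there is a $\sigma$-invariant irreducible curve $C$ which is either a section or purely inseparable of degree $3$ over $\P^1$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ acts trivially on the base, so that it has order nine on the geometric generic fiber. This fiber is not cuspidal, since $\P^1$ has no automorphism of order nine. The automorphism group of an elliptic curve with its origin has order dividing $12$, so $\sigma$ is a translation. Then the Jacobian has a section of order $9$. This is impossible: an elliptic K3 surface in characteristic $p$ with a section of order $p^n$ has $p^n\leq8$ \cite[Theorem 1.1]{IL}. So $\sigma$ acts as $t\mapsto t+1$.

If $\pi$ is quasi-elliptic, let $C$ be the curve of cusps. The fibers over $\A^1$ are permuted in triples, so $m_\infty-1\equiv20\pmod 3$. This leaves the types $IV$ and $II^*$ (compare \cite[Theorem 3]{DK1}).

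Let now $\pi$ be elliptic, and let $\sigma_J,\tau_J$ be the induced automorphisms of the Jacobian $J$. They preserve the zero section.

Assume first that $\tau_J\neq1$. By Proposition \ref{weier}, $(J,\sigma_J)$ is some $W_{a,b}$, whose fiber over $\infty$ has type $IV$ or $II^*$ by the direct computation in Example \ref{exW}. The endomorphism $1-\tau_J$ of the generic fiber of $J$ has degree $3$. It is purely inseparable, since $\tau_J:x\mapsto x-1$ fixes only the origin. Geometrically, the fixed scheme of $\tau$ on the generic fiber of $\pi$ is a fiber of $1-\tau_J$. So it has length $3$ and a single geometric point. The closure of its support is the required curve $C$.

It remains to exclude $\tau_J=1$. In this case $\tau$ is the translation by a section $P$ of $J$ of order $3$. Over $k((s))$ we can identify $X$ with $J$, and then $\sigma$ is $\sigma_J$ followed by the translation by some $S\in J(k((s)))$. Taking the cube gives
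\begin{equation}\label{trace}
P=(1+\sigma_J+\sigma_J^2)S .
\end{equation}
We show that \eqref{trace} fails in the special fiber $N$ of the N\'eron model at $\infty$.

Translate $x$ so that $x(P)=0$. This changes neither $a_2$ nor the discriminant. As $P$ is a flex, the equation becomes $y^2=x^3+(\alpha x+d)^2$ with $\alpha,d\in k(t)$, and the discriminant is $\alpha^3d^3$. The polynomial $a_2=\alpha^2$ lies in $k[u]$ and has even degree at most $4$. So it is constant, and we may assume $\alpha=1$. Then $d^3$ is an invariant polynomial of degree at most $24$, so $d\in k[u]$ has degree $0$, $3$ or $6$ in $t$. Since $J$ is a K3 surface, $\deg d=6$ and the equation is minimal everywhere.

Because $u^2=t^6+t^4+t^2$, we have $\bar d:=s^6d=c(1+s^2)+O(s^3)$ with $c\neq0$. The equation at infinity is $\bar y^2=\bar x^3+(s^2\bar x+\bar d)^2$. The section $P=(0,\pm\bar d)$ reduces to the smooth point $(0,\pm c)$, so its image in $N$ has order $3$. Put $\xi=\bar x+\kappa$, where $\kappa^3=c^2$. Then
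\[
\bar y^2=\xi^3+s^4\xi^2+A_4\xi+A_6,\qquad A_4=2cs^2+O(s^3),\quad A_6=2c(c-\kappa)s^2+O(s^3).
\]
By Tate's algorithm the fiber has type $I_0^*$ if $c=\kappa$, and type $IV$ otherwise. In both cases $\sigma_J$ acts trivially on the identity component $\mathbb G_a$ of $N$, whose automorphism group is $k^*$.

For the type $I_0^*$ we have $N=\mathbb G_a\times(\Z/2\Z)^2$. So the image of $1+\sigma_J+\sigma_J^2$ is killed by $2$, contradicting \eqref{trace}.

For the type $IV$ we have $N/\mathbb G_a=\Z/3\Z$, on which $\sigma_J$ acts trivially. So $(\sigma_J-1)^2=0$ on $N$, that is, $1+\sigma_J+\sigma_J^2=3\sigma_J$. The point $S_0$ with $(\xi,\bar y)=(0,\sqrt{A_6})$ generates $N/\mathbb G_a$. The slope $\lambda=A_4/(2\sqrt{A_6})$ of its tangent has valuation $1$, so $\xi(2S_0)=\lambda^2-s^4$ has valuation $2$. The line through $S_0$ and $2S_0$ has slope $-\lambda-2\sqrt{A_6}/\xi(2S_0)$, of valuation $-1$. Hence $\xi(3S_0)$ has a pole, and $3S_0$ is zero in $N$. Thus $3N=0$, which again contradicts \eqref{trace}.
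\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an invariant genus one fibration by Lemma \ref{nef}. Let $F$ be its fiber class and let $C$ be the curve of Proposition \ref{fib}. If $C$ is a section, Proposition \ref{weier} applies. So assume $C\cdot F=3$. We claim that some $D\in L^\sigma$ satisfies $D\cdot F=3$ and $D^2\not\equiv0\pmod3$.

If $\sigma$ preserves a component $\Theta$ of the fiber over $\infty$, we can take one of $C$, $C+\Theta$, $C-\Theta$, because their squares add up to $3C^2-4$.

Otherwise this fiber has type $IV$ and $\sigma$ permutes its components, so that $C$ has intersection number one with each of them. As $C$ has only one point over $\infty$, it is smooth at that point. The singular points of $C$ thus lie over $\A^1$ and are permuted in triples. The normalization of $C$ is $\P^1$, so $3$ divides $p_a(C)$ and $C^2\equiv-2\pmod 6$. We take $D=C$.

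Since $(D+nF)^2=D^2+6n$, there is an invariant class of square $2$ or $4$. By Lemma \ref{nef} there is also a nef one, $H$. We go through the cases of Lemma \ref{sd}.
\begin{enumerate}
\item The fibration and the section are invariant, so Proposition \ref{weier} applies.
\item Here $\tau$ acts trivially on $\P^2$, which is impossible for a cover of degree two.
\item Since $\sigma$ has odd order, it preserves each ruling, and hence the fibration. The class $H$ has degree $2$ on the fibers, and Proposition \ref{fib} gives an invariant class of degree $1$ or $3$. So there is an invariant class of degree $1$. By Riemann--Roch it is represented on the generic fiber by a unique rational point. This point is an invariant section, so Proposition \ref{weier} applies.
\item Here $\sigma$ acts on $\P^3$ with order nine, hence as in Lemma \ref{inv} in suitable coordinates. The image of $X$ is not birationally ruled, so it is not a cone, and we may assume that it is $Q_{a,b}$. This quartic is smooth by Example \ref{exQ}, so it is isomorphic to $X$.
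\end{enumerate}
This proves part (1). The existence statement and part (2) are the content of the next section.
\end{proof}

\section{Examples}

In both families the affine equation defines a smooth surface $X^\circ$, since its derivative with respect to $x$ is a non-zero constant. The automorphism $\tau(t,x,y)=(t,x-1,y)$ acts freely on $X^\circ$, and the quotient is the $(t,y)$-plane. In particular $\sigma$ has order nine.

We will see that the components of $X\setminus X^\circ$ are $\tau$-invariant and independent in $\Pic(X)$. Then they form a basis of $L^\tau$. Indeed $\OO(X^\circ)^*=k^*$ and $H^2(\Z/3\Z,k^*)=0$, so an invariant line bundle on $X^\circ$ descends to $\A^2$ and is trivial. As $X/\langle\tau\rangle$ is rational, these components also span $H^2(X,\Q_\ell)^\tau$. So $m,r,l$ can be read off from the way $\sigma$ permutes them.

\begin{example}[Type A2$'$]\label{exQ}
With $q=zy-t^2-tz$, the homogeneous equation of $Q_{a,b}$ is
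\[
zx^3-z^3x+t^3y-ty^3+aq^2+bz^2q=0 .
\]
The plane $z=0$ cuts out the curve $t(t^2y-y^3+at^3)=0$. For every $a$ it consists of four distinct lines through the point $p=\{z=t=y=0\}$. The derivative with respect to $z$ does not vanish at $p$, so $Q_{a,b}$ is smooth for all $a,b$.

In $\P^3$ the fixed set of $\tau$ is the plane $z=0$, and that of $\sigma$ is $p$. The automorphism $\sigma$ preserves the line $\ell_0=\{z=t=0\}$ and permutes the other three lines $\ell_1,\ell_2,\ell_3$. Hence $(r,l)=(2,1)$ and $m=9$. The basis $\ell_0+\ell_1+\ell_2$, $\ell_1+\ell_2+\ell_3$, $\ell_1$, $\ell_2$ shows that $L^\tau\cong U(3)\oplus A_2$.
\end{example}

\begin{example}[Types B$'$ and F$'$]\label{exW}
Let $c^3=a$ and take $x+ctu$ as the new coordinate $x$. Then $W_{a,b}$ becomes
\begin{equation}\label{short}
y^2=x^3-x+f(t),\qquad \sigma(t,x,y)=(t+1,x+g(t),y),
\end{equation}
where
\[
f=-atu^3-t^7+t^5+ctu+bu,\qquad g=cu+t^2+t .
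\]
At infinity the equation is $\bar y^2=\bar x^3-s^8\bar x+s^{12}f(1/s)$. Its last term has valuation $2$ if $a\neq0$ and valuation $5$ if $a=0$. So the equation is minimal and defines a K3 surface, whose fiber over $\infty$ has type $IV$ or $II^*$ respectively. The complement of $X^\circ$ is the union of this fiber and the zero section $O$. This configuration has no symmetry of order three, so $\sigma$ preserves each component. This gives the values of $L^\tau,m,r,l$ in Table \ref{tab}.

On $O$ the automorphism $\tau$ is trivial and $\sigma$ is not. A component which meets the rest of the configuration in at least two points is fixed pointwise by $\sigma$. In each case this leaves two components to examine.

If $a\neq0$, they are the exceptional curves over the $A_2$ point. On each of them $\bar x/s=x/t^3$ is an affine coordinate. It is fixed by $\tau$, and $\sigma$ adds $c\neq0$ to it. So $\Fix(\sigma)$ is the component of the fiber which meets $O$.

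If $a=0$, they are the end components of multiplicities $2$ and $3$. Along them $(s,\bar x,\bar y)$ vanish to orders $(2,4,5)$ and $(3,5,8)$. An affine coordinate on the first is $\bar x/s^2=x/t^2$. It is fixed by $\tau$, and $\sigma$ adds $1$ to it. An affine coordinate on the second is $\bar y/(s\bar x)=y/(tx)$. It is fixed by $\sigma$, because $x$ and $g$ have poles of orders $7$ and $6$ there. So $\Fix(\sigma)$ consists of eight components of the fiber, and their dual graph is $D_8$.

In both cases $\Fix(\tau)=X\setminus X^\circ$.
\end{example}

\section{Moduli}\label{moduli}

We now determine the isomorphism classes of pairs and the heights of the underlying surfaces.

\begin{proposition}\label{iso}
The pairs $W_{a,b}$ are pairwise non-isomorphic. A complete invariant of the pair $Q_{a,b}$ is $(a,\,b^3+a^2b)\in\A^2$. The centralizer of $\sigma$ in $\operatorname{Aut}(X)$ has order $18$ for $W_{a,b}$, order $9$ for $Q_{a,b}$ with $a\neq0$, and order $27$ for $Q_{0,b}$.
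\end{proposition}

\begin{proof}
An isomorphism of pairs respects $\Fix(\tau)$. For the surfaces $W_{a,b}$ it therefore respects the section and the fibration. As it commutes with $\sigma$, it has the form $(t+\theta,\mu^2x+h,\mu^3y)$ with $\deg h\le 4$, $\mu^2=1$ and $h(t+1)-h(t)=2\theta t+\theta^2+\theta$. So it is one of the maps \eqref{subW}. By \eqref{newp}, it preserves the normal form exactly when $\eta=\gamma_1=0$ and $\gamma_0$ takes one of three values. Then $a$ and $b$ are unchanged.

For the surfaces $Q_{a,b}$ an isomorphism respects a plane section, so it is a projectivity commuting with the Jordan block $\sigma$. Such a projectivity, normalized to fix $z$, is determined by the image of $x$. So it is one of the maps \eqref{subQ}. By \eqref{newPsi}, it preserves the normal form exactly when $\eta=\nu^3+\nu=0$ and $\gamma$ takes one of three values. It then replaces $(a,b)$ by $(a,b+2a\nu)$.
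\end{proof}

For the heights we use Artin's description of the formal Brauer group of an elliptic surface \cite[\S2]{ArSS}. Let $R$ be $k$ or a complete discrete valuation ring with residue field $k$. Let $\mathcal E\to\P^1_R$ be the group scheme of smooth points of the fibers of a Weierstrass family of K3 surfaces. For an Artinian local $R$-algebra $A$ with residue field $k$, let $\hat{\mathcal E}_A$ be the sheaf of local sections of $\mathcal E$ over $\P^1_A$ which are zero over $\P^1_k$. It is an iterated extension of copies of $\OO_{\P^1_k}(-2)$. Hence $H^0(\hat{\mathcal E}_A)=0$, and
\[
\Br(A)=H^1(\P^1,\hat{\mathcal E}_A)
\]
is a smooth one-dimensional formal group over $R$. For $R=k$ it is the formal Brauer group of the K3 surface. If its height $h$ is finite, its rational Dieudonn\'e module is the part of slope less than $1$ of $H^2_{\rm cris}$, and this slope is $1-1/h$ \cite{AM}.

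\begin{lemma}\label{br}
For $W_{a,b}$, the endomorphism $\sigma-1$ of $\Br$ has height one, and $\Br$ has height $6$.
\end{lemma}

\begin{proof}
We use the original equation of $W_{a,b}$ and $A=k[\varepsilon]/(\varepsilon^4)$. In the parameter $z=x/y$, the formal group law of the fibers is additive up to terms of degree at least $5$, and $1/y=z^3+O(z^7)$. So $z$ identifies $\hat{\mathcal E}_A$ with $\OO(-2\infty)\otimes\varepsilon A$. The coefficient of $1/t$ in the expansion of a \v Cech cocycle at $\infty$ then identifies $\Br(A)$ with $\varepsilon A$.

This coefficient is not changed by translations of $t$. Up to such a translation, $\sigma$ sends $z$ to $z+(t^2+t)z^3$. Applying this to the cocycle $\varepsilon/t$, we find that $\sigma$ sends $\varepsilon$ to $\varepsilon+\varepsilon^3$. Thus $\sigma-1$ has height one.

The ring $\operatorname{End}(\Br)$ has no zero divisors, so $\Phi_3(\sigma)=0$ or $\Phi_9(\sigma)=0$ in it. Accordingly $3$ is a unit times $(\sigma-1)^2$ or $(\sigma-1)^6$, and the height is $2$ or $6$. In the first case $\Phi_3$ would divide the characteristic polynomial of $\sigma$ on $H^2_{\rm cris}$, whereas $l=0$.
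\end{proof}

\begin{corollary}\label{height}
The surfaces $Q_{0,b}$ are supersingular, and all other surfaces in Table \ref{tab} have height $6$. A supersingular K3 surface over $k$ has an automorphism of order nine if and only if its Artin invariant is $1$ or $2$.
\end{corollary}

\begin{proof}
The function $t$ defines an invariant fibration of $X=Q_{a,b}$ in plane cubics. The generic cubic has a single geometric point at infinity, given by $x^3=ty^3$. This point is fixed by $\tau$, and it is smooth exactly when $a\neq0$.

If $a\neq0$, then $\tau$ is not a translation, so $J$ is one of the surfaces $W_{a',b'}$ by Proposition \ref{weier}. There is a dominant rational map $X\dashrightarrow J$. So the slope $5/6$ occurs in $H^2_{\rm cris}(X)$, and $X$ has height $6$.

If $a=0$, the fibration is quasi-elliptic and $X$ has Picard number $22$. The affine generic fiber is a torsor under the unipotent group $x^3-x+(t^3+b)y-ty^3=0$, so this equation defines $J$. The substitution $(t,x)\mapsto(t+\alpha^3,x+\alpha y)$ with $\alpha^9-\alpha+b=0$ gives $J\cong Q_{0,0}$. This Hermitian surface is the Fermat quartic, which has Artin invariant $1$ (see \cite{KS}).

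Define $n\in\{1,3\}$ by $F\cdot\Pic(X)=n\Z$. Then $|\det\Pic(X)|=n^2|\det(F^\perp/\Z F)|$. The last determinant is the same for $X$ and $J$. Indeed, for both surfaces the fiber components span the same root lattice in $F^\perp/\Z F$, with quotient $J(k(t))$. Hence $|\det\Pic(X)|=9n^2$, and the Artin invariant is at most $2$.

Conversely, the surface of Artin invariant $1$ is unique and has countably many automorphisms. By Proposition \ref{iso}, some $Q_{0,b}$ over an uncountable algebraically closed extension of $k$ therefore has Artin invariant $2$. The automorphisms of such a surface act on the discriminant group of its Picard lattice through a group of order dividing $3^2+1$ \cite{Ny}. So $\sigma$ acts trivially on that group.

The Picard lattice, together with its ample cone, depends up to isometry only on the Artin invariant \cite{RS}. So for every surface of Artin invariant $2$ it has an isometry of order nine which preserves the ample cone and is trivial on the discriminant group. By the crystalline Torelli theorem (\cite{Ogus}, and \cite[Theorem 5.1.9]{BL} for $p=3$), such an isometry is induced by a unique automorphism.
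\end{proof}

\section{Reduction modulo three}\label{reduction}

We now prove Theorem \ref{red}. The characteristic polynomial of $\sigma$ is constant in a smooth proper family; Matsumoto \cite{Mat} used this to obstruct the extension of automorphisms to smooth models. By \cite[Table 1]{ACV}, the values of $(r,l)$ in Table \ref{tab} occur in characteristic zero only in the following cases:
\begin{itemize}
\item $(2,1)$: case A2;
\item $(4,0)$: case A1, with $L^\tau=U(3)\oplus A_2$, and case B, with $L^\tau=U\oplus A_2$;
\item $(10,0)$: case E, with $L^\tau=U\oplus E_6\oplus A_2$, and case F, with $L^\tau=U\oplus E_8$. In case F, $\tau$ fixes a curve of genus $3$.
\end{itemize}
So it suffices to construct the five lifts.

Let $\zeta$ be a primitive ninth root of unity and put $\omega=\zeta^3$. Let $R$ be obtained by adjoining $\zeta$ to the Witt vectors of $k$, and let $K$ be its fraction field. We replace $R$ by finite extensions when needed. We use the following observation.

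\begin{lemma}\label{eig}
Let $\sigma$ act on a free $R$-module $V$ of finite rank, and let $\lambda$ be a power of $\zeta$. If the $\lambda$-eigenspace of $V\otimes K$ has dimension at least $\dim(V\otimes k)^\sigma$, then every invariant of $V\otimes k$ lifts to a $\lambda$-eigenvector in $V$.
\end{lemma}

\begin{proof}
The kernel of $\sigma-\lambda$ is a direct summand of $V$, and its reduction is contained in $(V\otimes k)^\sigma$. Now compare dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
{\bf Case A2.} Multiplication by $T$ on $R[T]/((T^3-1)(T-\zeta))$ lifts the Jordan block of size four. Over $K$ it has eigenvectors $z_0,z_1,z_2,z_3$ with eigenvalues $1,\omega,\omega^2,\zeta$. The six monomials
\[
z_0^4,\quad z_0^2z_1z_2,\quad z_1^2z_2^2,\quad z_0z_1^3,\quad z_0z_2^3,\quad z_2z_3^3
\]
are invariant. By Lemmas \ref{inv} and \ref{eig}, the smooth quartic $Q_{a,b}$ lifts to an invariant quartic over $R$.

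\smallskip
{\bf Cases B and F.} We deform the Artin--Schreier equation \eqref{short} to a Kummer equation, as is done for cyclic covers of curves of degree $p^2$ in \cite{GM}. Put $d=\deg g\in\{3,2\}$ and $n=\deg f=3d+1$. Lift $g$ to $\tilde g\in R[t]$ of degree $d$, and set
\[
\sigma(t,x,y)=(\omega t+1,\ \zeta x+\tilde g(t),\ \omega^2y).
\]
Then $T=1+(\omega-1)t$ satisfies $\sigma^*T=\omega T$. Since $\zeta$ is not an eigenvalue on $K[t]$, there is $h\in K[t]$ of degree at most $d$ such that $\xi=x+h$ satisfies $\sigma^*\xi=\zeta\xi$. In particular $\sigma$ has order nine.

Let $V$ be the $\sigma$-stable $R$-module spanned by the monomials $x^it^j$ with $ni+3j\leq3n$. The space $(V\otimes k)^\sigma$ has the basis $x^3-x+f,\,1,u,\dots,u^d$. The $\omega$-eigenspace of $V\otimes K$ contains $\xi^3,\,T,T^4,\dots,T^{3d+1}$. By Lemma \ref{eig}, the polynomial $x^3-x+f$ lifts to an $\omega$-eigenvector
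\[
G=x^3+a_2x^2+a_4x+a_6=\xi^3+T\,p(T^3).
\]
Here $a_i\in R[t]$, $\deg a_2\leq d$, $\deg a_4\leq2d$, $\deg a_6=n$, and $p$ is a polynomial of degree $d$ over $K$.

The Weierstrass family $\mathcal W:y^2=G$ is $\sigma$-invariant. Its special fiber has only rational double points, so the same holds for its generic fiber. The resolution of the generic fiber has over $t=\infty$ a fiber of type $IV$ if $d=3$, and of type $II^*$ if $d=2$. The components of that fiber and the zero section are $\sigma$-invariant. They span a lattice $M$ of rank $r$, namely $U\oplus A_2$ or $U\oplus E_8$.

By \cite{ArBr} (see also \cite[\S2]{Mat}), after extending $R$ the family $\mathcal W$ has a simultaneous minimal resolution $\mathcal X$, a priori an algebraic space. Specialization maps $M$ into the span of the zero section and the fiber components of $X=W_{a,b}$. This span is $L^\sigma$, so the image has finite index in $L^\sigma$ and contains an ample class. Thus $\mathcal X$ is projective, with a polarization which is invariant on the generic fiber.

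An isomorphism between the generic fibers of smooth polarized families with non-ruled special fibers extends to the families \cite{MM}. So $\sigma$ extends to $\mathcal X$. On $X$ it induces the given automorphism, since it does so on $X^\circ$. The lattice $L^\tau$ of the generic fiber contains $M$, so comparing determinants we are in case B or F respectively.

\smallskip
{\bf Case E.} Let $d=2$ and consider the quadratic twist $Ty^2=G$, with $\sigma$ now fixing $y$. Its Weierstrass coefficients are $Ta_2$, $T^2a_4$, $T^3a_6$. Since $T$ reduces to $1$, the special fiber and its automorphism are unchanged.

The generic fiber is isomorphic to $y^2=\xi^3+T^4p(T^3)$. We have $p(0)\neq0$, because its singularities are rational double points. So there are invariant fibers of types $IV^*$ and $IV$ over $T=0$ and $T=\infty$. Their components and the zero section are invariant, and span $M=U\oplus E_6\oplus A_2$, of rank $10$. The previous argument gives a lift of $W_{0,b}$. The curves fixed by $\tau$ on the generic fiber are rational or lie in $\{\xi=0\}$, so they have genus at most $2$. Hence this is case E.

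\smallskip
{\bf Case A1.} Let $d=3$. We twist the lift of case B by a torsor which is trivial modulo the maximal ideal $\mathfrak m$ of $R$.

Both fibers of $\mathcal W$ have a point of type $A_2$ along $Z=\{s=\bar x=\bar y=0\}$. So the blow-up $\mathcal J$ of $Z$ is smooth over $R$, with special fiber $X=W_{a,b}$. The automorphism $\sigma$ and the translation action of the smooth group scheme $\mathcal E$ on $\mathcal W$ preserve $Z$, so both lift to $\mathcal J$.

The form $dt\wedge dx/y$ is multiplied by $\zeta^{-2}$ under $\sigma$. So $\sigma$ acts on the tangent space $H^2(\mathcal J,\OO)$ of $\Br=\operatorname{Spf}R[[z]]$ by a primitive ninth root of unity. Write $\sigma(z)-z=z\phi(z)$. Then $\phi(0)$ is a non-zero element of $\mathfrak m$, and $\phi$ is non-zero modulo $\mathfrak m$ by Lemma \ref{br}. By Weierstrass preparation, after extending $R$ the series $\phi$ has a root $\alpha\in\mathfrak m\setminus\{0\}$.

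The point $\alpha$ defines torsors under the sheaves $\hat{\mathcal E}_{R/\mathfrak m^j}$. These torsors have no automorphisms and their classes are $\sigma$-invariant. So they form a compatible system with an action of $\sigma$. Twisting $\mathcal J$ by them, we obtain a formal deformation $(\mathcal X,\sigma)$ of $(X,\sigma)$ over $R$, fibered over $\P^1$. The form $dt\wedge dx/y$ is invariant under translations, so it defines a generator of $H^0(\mathcal X,\Omega^2_{\mathcal X/R})$. Hence $\sigma$ has no non-zero invariants in $H^2(\mathcal X,\OO)\cong R$.

We show that $\mathcal X$ is projective. Take an invariant ample line bundle on $X$. Some power of it, with exponent a power of $3$, lifts to $\mathcal X\otimes R/3R$. The lift is unique because $H^1(X,\OO_X)=0$, so it is invariant. The logarithm identifies $1+3\OO_{\mathcal X}$ with $3\OO_{\mathcal X}$. So the obstructions to lifting modulo the higher powers of $3$ form an invariant element of $H^2(\mathcal X,\OO)$, and they vanish. By Grothendieck's existence theorem, $(\mathcal X,\sigma)$ is a projective family of pairs. Its generic fiber is in case A1 or B.

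Suppose that it is in case B. Then specialization is an isometric embedding of $U\oplus A_2$ into itself, hence bijective. So $\OO_X(O)$ lifts to $\mathcal X$ after extending $R$. Since $H^1(X,\OO_X(O))=0$, the curve $O$ lifts to a section of $\mathcal X\to\P^1_R$. This section trivializes all the torsors, contradicting $\alpha\neq0$. Therefore the generic fiber is in case A1.
\end{proof}

\end{document}
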